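\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}_\kappa}
\newcommand{\cI}{\mathcal{I}_\kappa}
\newcommand{\cL}{\mathcal{L}_\kappa}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\title{Limiting distributions for RWCRE with arbitrary cooling:\\
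the Cauchy regime and a complete classification for $\kappa\in[1,2]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random walk in cooling random environment (RWCRE) moves in an i.i.d.\ environment on $\Z$ that is redrawn at deterministic times, given by a cooling map. In the transient case its fluctuations depend on this map and on the Kesten--Kozlov--Spitzer exponent $\kappa$ of the environment. Limit theorems valid for all cooling maps are known for $\kappa<1$ and for $\kappa\ge2$. For $\kappa\in(1,2)$ there are sufficient conditions for convergence, and the case $\kappa=1$ has been open.

We treat all $\kappa\in[1,2]$ and all cooling maps. For $\kappa\in[1,2)$ we approximate the walk by an explicit infinitely divisible law, uniformly in the cooling map, and give a necessary and sufficient condition for convergence. We then determine which laws occur as subsequential limits and which occur as limits of the full sequence. The second class contains the totally left-skewed stable laws of every index in $[\kappa,2]$. This disproves a conjecture of Avena, da Costa and Peterson and gives its correct form. For $\kappa=2$ we obtain a closed formula for the scaling factor in the Gaussian limit theorem of da Costa, Peterson and Xie, and show that its lower bound is $1/\sqrt2$ for every environment law in that regime.
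\end{abstract}

\section{Introduction}

Avena and den Hollander \cite{AH19} introduced random walks in cooling random environments (RWCRE) as a model in which the strength of trapping can be tuned. The walk moves in a random environment, and at prescribed times the whole environment is replaced by an independent copy. Without replacements one has the classical random walk in random environment (RWRE). With a replacement at every step the annealed walk has i.i.d.\ increments.

The limit theory of the model is organized by the exponent $\kappa$ that governs the transient RWRE \cite{KKS75}. Following \cite{ACCH22,ACP}, da Costa, Peterson and Xie \cite{CPX24} proved limit theorems for arbitrary cooling when $\kappa\in(0,1)$ and when $\kappa=2$. Between these two regimes there has been no such theorem. The results of \cite{ACP} for $\kappa\in(1,2)$ require regularity of the cooling. The case $\kappa=1$ is posed as a problem in \cite{CPX24}, and the survey \cite{AC26} lists it as open.

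This paper gives a limit theorem for arbitrary cooling on the whole interval $\kappa\in[1,2]$ and classifies the limits. Together with \cite{ACCH22,CPX24}, this covers every $\kappa>0$. Below we describe the two models, state the results for the RWCRE, and then state the RWRE estimate from which they follow.

\subsection{RWRE}

Let $\omega=(\omega_x)_{x\in\Z}$ be i.i.d.\ with values in $(0,1)$. We write $\mu$ for its law and $\langle\cdot\rangle$ for expectation under $\mu$. Given $\omega$, the RWRE $(Z_n)_{n\ge0}$ is the Markov chain started at $0$ that steps from $x$ to $x+1$ with probability $\omega_x$, and to $x-1$ otherwise. All our results concern the annealed law $\P$, which averages over the environment. Put $\rho_x=(1-\omega_x)/\omega_x$ and $\rho=\rho_0$. We use the same hypothesis as \cite{ACP,CPX24}.

\begin{definition}
The law $\mu$ is \emph{$\kappa$-regular} if $\langle\log\rho\rangle<0$, the law of $\log\rho$ is non-lattice, $\langle\rho^\kappa\rangle=1$, and $\langle\rho^{\kappa+\e}\rangle<\infty$ for some $\e>0$.
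\end{definition}

For $\kappa\in[1,2]$, the typical displacement in time $T$ is asymptotic to
\begin{equation}\label{mT}
m_T=\begin{cases} vT/\log(eT) & \text{if }\kappa=1,\\ vT&\text{if }\kappa>1,\end{cases}
\qquad\text{where}\quad
v=\begin{cases}\frac12\langle\rho\log\rho\rangle&\text{if }\kappa=1,\\[2pt]
\frac{1-\langle\rho\rangle}{1+\langle\rho\rangle}&\text{if }\kappa>1.\end{cases}
\end{equation}
For $\kappa>1$ this is Solomon's law of large numbers \cite{S75}. For $\kappa=1$ the order of growth is from \cite{KKS75}; for the constant see \cite{ESZ09,ESTZ10}. By \cite{KKS75}, the fluctuations of $Z_T$ are $1$-stable of order $T/\log^2T$ when $\kappa=1$, they are $\kappa$-stable of order $T^{1/\kappa}$ when $\kappa\in(1,2)$, and they are Gaussian of order $\sqrt{T\log T}$ when $\kappa=2$. We write
\[
\sigma_T^2=\Var(Z_T),\qquad \varphi_T(\theta)=\E\big[e^{i\theta(Z_T-\E Z_T)}\big].
\]
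Note that $\sigma_T^2>0$ for every $T\ge1$.

\subsection{RWCRE}

A \emph{cooling map} is a sequence $\tau(k)=T_1+\dots+T_k$, where the $T_k$ are arbitrary positive integers and $\tau(0)=0$. The RWCRE $(X_n)_{n\ge0}$ starts at $0$. During $[\tau(k-1),\tau(k))$ it moves in the $k$-th of a sequence of independent environments with law $\mu$. Under the annealed law,
\begin{equation}\label{dec}
X_n\overset{\rm Law}{=}\sum_k Z^{(k)}_{T_{k,n}},\qquad T_{k,n}=(\tau(k)\wedge n)-(\tau(k-1)\wedge n),
\end{equation}
where the $Z^{(k)}$ are independent copies of $Z$. Sums over $k$ always run over the indices with $T_{k,n}\ge1$. The known limit theorems are as follows.

\medskip\noindent\textbf{The recurrent regime and $\kappa\in(0,1)$.}
After centering by the mean and scaling by the standard deviation, each subsequential limit is the sum of a Gaussian and a weighted series of independent copies of the centered static limit. This is proved in \cite{ACCH22} for recurrent environments and in \cite{CPX24} for $\kappa\in(0,1)$. The method needs $L^2$ convergence of the rescaled RWRE, which fails for $\kappa\in[1,2]$.

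\medskip\noindent\textbf{The ballistic stable regime: $\kappa\in(1,2)$.}
Avena, da Costa and Peterson \cite{ACP} give sufficient conditions on $\tau$ for Gaussian, $\kappa$-stable and generalized tempered $\kappa$-stable limits. They realize a family of independent sums of these three types as limits of the full sequence, and conjecture that there are no others \cite[Section 3]{ACP}. They also give an example of a subsequential limit outside this family.

\medskip\noindent\textbf{The Gaussian regimes: $\kappa\ge2$.}
For $\kappa>2$, the walk standardized by its mean and variance is asymptotically standard normal for every $\tau$ \cite{ACCH22}. For $\kappa=2$ the same holds once the standard deviation is multiplied by a factor $\beta_n\in[\beta,1]$ built from truncated variances of the RWRE \cite{CPX24}. Here $\beta<1$ is the standard deviation of the weak limit of $(Z_T-\E Z_T)/\sigma_T$.

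\subsubsection{Limiting distributions for the case $\kappa\in[1,2)$}

At spatial scale $b$, the effect of a cooling interval of length $T$ depends on the ratio $y=m_T/b$. Intervals with small $y$ produce a Gaussian component, those with large $y$ produce a stable component, and the others produce jumps of size at most $y$. We record these ratios in a measure, which plays the role of the variance profiles of \cite{ACCH22,CPX24} and of the distribution of interval lengths used in \cite{ACP}.

Let $\cM$ be the space of finite measures on the compact interval $[0,\infty]$, with the weak topology, and let $|G|$ denote the total mass of $G\in\cM$. For $b>0$ define the \emph{profile}
\begin{equation}\label{profile}
G^b_{\tau,n}=\sum_k p(T_{k,n},b)\,\delta_{m_{T_{k,n}}/b},
\qquad p(T,b)=\frac{\sigma_T^2}{b^2}\Big(1+\frac{m_T}b\Big)^{\kappa-2},
\end{equation}
and the centering
\begin{equation}\label{center}
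c^b_{\tau,n}=\E X_n+\ind_{\kappa=1}\sum_k\frac{m_{T_{k,n}}}{\log(eT_{k,n})}\,\log^+\frac{m_{T_{k,n}}}{b}.
\end{equation}
As $b$ grows, $|G^b_{\tau,n}|$ decreases strictly and continuously from $\infty$ to $0$. Let $b_{\tau,n}$ be the value of $b$ at which it equals $1$, and write $G_{\tau,n}$ and $c_{\tau,n}$ for the profile and centering at this scale.

To describe the limits, put $A_\kappa=(2-\kappa)(3-\kappa)/2$ and
\begin{equation}\label{psi}
\psi(\theta)=A_\kappa\int_0^1 i\theta(1-e^{-i\theta x})\,\frac{1-x}{x^\kappa}\,\ud x .
\end{equation}
For $0<y<\infty$ let
\[
\Psi(\theta,y)=\frac{(1+y)^{2-\kappa}}{y^2}\Big(\psi(y\theta)-\ind_{\kappa=1}\,i\theta y\log^+y\Big).
\]
At the endpoints set $\Psi(\theta,0)=-\theta^2/2$ and
\[
\Psi(\theta,\infty)=\begin{cases}
-\frac\pi2|\theta|+i\theta(\log|\theta|+\gamma_{\rm E}-1)&\text{if }\kappa=1,\\[2pt]
A_\kappa\int_0^\infty i\theta(1-e^{-i\theta x})x^{-\kappa}\,\ud x&\text{if }\kappa\in(1,2),
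\end{cases}
\]
where $\gamma_{\rm E}$ is Euler's constant. For $G\in\cM$, let $\cW_G$ be a random variable with
\begin{equation}\label{WG}
\E e^{i\theta\cW_G}=\exp\int_{[0,\infty]}\Psi(\theta,y)\,G(\ud y).
\end{equation}
Lemma \ref{lem:laws} shows that this defines an infinitely divisible law. In particular $\cW_{\delta_0}$ is standard Gaussian, and $\cW_{\delta_\infty}$ is $\kappa$-stable and totally skewed to the left.

\begin{theorem}\label{thm:main}
Let $\mu$ be $\kappa$-regular with $\kappa\in[1,2)$.
\begin{enumerate}
\item[(i)] With the first supremum taken over all cooling maps,
\[
\lim_{n\to\infty}\sup_\tau\sup_{x\in\R}\left|\P\Big(\frac{X_n-c_{\tau,n}}{b_{\tau,n}}\le x\Big)-\P\big(\cW_{G_{\tau,n}}\le x\big)\right|=0.
\]
\item[(ii)] Fix $\tau$, times $n_j\to\infty$ and numbers $b_j>0$. There are constants $c_j$ such that $(X_{n_j}-c_j)/b_j$ converges in distribution if and only if $G^{b_j}_{\tau,n_j}$ converges to some $G\in\cM$. In that case
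\[
\frac{X_{n_j}-c^{b_j}_{\tau,n_j}}{b_j}\Longrightarrow\cW_G .
\]
\end{enumerate}
\end{theorem}

The next theorem identifies the laws that occur. Let $\cC$ be the set of convex non-increasing functions $f:(0,\infty)\to[0,\infty)$ with $\int_0^1x^{1-\kappa}f(x)\,\ud x<\infty$. Consider infinitely divisible laws with arbitrary location and Gaussian part, whose L\'evy measure $\nu$ is carried by $(-\infty,0)$. Such a law belongs to
\begin{align*}
\cI&\quad\text{if }\ \nu((-\infty,-x))=x^{-\kappa}f(x)\ \text{ for all $x>0$, for some } f\in\cC;\\
\cL&\quad\text{if }\ \nu(\ud x)=|x|^{-1-\kappa}f(|x|)\,\ud x\ \text{ on $(-\infty,0)$, for some } f\in\cC.
\end{align*}

\begin{theorem}\label{thm:class}
Fix a $\kappa$-regular $\mu$ with $\kappa\in[1,2)$, and let $\cW$ be a non-degenerate random variable.
\begin{enumerate}
\item[(i)] There are $\tau$, $n_j\to\infty$, $b_j>0$ and $c_j$ with $(X_{n_j}-c_j)/b_j\Rightarrow\cW$ if and only if the law of $\cW$ is in $\cI$. A single cooling map, with $T_k\to\infty$, realizes all these laws.
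\item[(ii)] There are $\tau$, $b_n>0$ and $c_n$ with $(X_n-c_n)/b_n\Rightarrow\cW$ along the full sequence if and only if the law of $\cW$ is in $\cL$. The map can be chosen with $T_k\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
Up to translation, the family conjectured in \cite{ACP} to contain all limits consists of the laws in $\cL$ for which $f$ is bounded. Thus convexity is indeed necessary, but boundedness is not. Taking $f(x)=x^{\kappa-\alpha}$ gives an $\alpha$-stable limit for each $\alpha\in(\kappa,2)$. Example \ref{ex:alpha} gives an explicit cooling map with such a limit.
\end{remark}

When $\kappa=1$ and the scale is that of the static walk, the criterion takes a simple form.

\begin{corollary}\label{cor:k1}
Let $\mu$ be $1$-regular, and put
\[
b_n=\frac{vn}{\log^2n},\qquad g_n=\sum_k\frac{T_{k,n}}n\,\delta_{T_{k,n}(\log n)/n}.
\]
Along any subsequence, $(X_n-c^{b_n}_{\tau,n})/b_n$ converges in distribution if and only if $g_n$ converges to a probability measure $g$ on $[0,\infty]$. The limit is $\cW_G$ with $G(\ud y)=\frac y{1+y}\,g(\ud y)$. It has no Gaussian part, and its L\'evy density is $g((|x|,\infty])/x^2$ for $x<0$.
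\end{corollary}

So the static Cauchy limit persists at this scale exactly when, for each fixed $u$, the intervals shorter than $un/\log n$ take up a vanishing fraction of the time. For $T_k\sim e^{k^\gamma}$ the change from Gaussian to Cauchy limits occurs at $\gamma=1/2$; see Example \ref{ex:stretched}.

\subsubsection{Limiting distributions for the case $\kappa=2$}

Let $\Phi$ denote a standard Gaussian random variable.

\begin{theorem}\label{thm:k2}
Let $\mu$ be $2$-regular. For $n\ge2$ define $\beta_{\tau,n}\in[1/\sqrt2,1]$ by
\[
\beta_{\tau,n}^2=\sum_k\frac{\sigma^2_{T_{k,n}}}{\Var(X_n)}\cdot\frac{\log n}{\log(n\vee T_{k,n}^2)} .
\]
Then
\[
\lim_{n\to\infty}\sup_\tau\sup_{x\in\R}\left|\P\Big(\frac{X_n-\E X_n}{\beta_{\tau,n}\sqrt{\Var(X_n)}}\le x\Big)-\P(\Phi\le x)\right|=0 .
\]
\end{theorem}

Asymptotic normality for each fixed $\tau$ is due to \cite{CPX24}. The new points are the formula and the uniformity. Taking $T_1\ge n$ shows that the constant $\beta$ of \cite{CPX24} equals $1/\sqrt2$ for every $2$-regular $\mu$.

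\subsubsection{The RWRE estimate}

All the results above come from one approximation of $\varphi_T$. Its error is small relative to the contribution of a single cooling interval, so it can be summed over any collection of intervals.

\begin{theorem}\label{thm:static}
Let $\mu$ be $\kappa$-regular with $\kappa\in[1,2]$. There is a constant $K=K(\mu)>0$ for which the following holds.
\begin{enumerate}
\item[(i)] Let $\kappa<2$. Put $w_T=1/\log(eT)$ if $\kappa=1$ and $w_T=KT^{1-\kappa}$ if $\kappa>1$. Then $\sigma_T^2\sim w_Tm_T^2$ and
\begin{equation}\label{static1}
\lim_{T\to\infty}\sup_{\theta\ne0}\frac{\big|\varphi_T(\theta)-\exp(w_T\psi(m_T\theta))\big|}{w_T\,(|m_T\theta|^2\wedge|m_T\theta|^\kappa)}=0 .
\end{equation}
When $\kappa=1$ there is $c_0\in\R$ such that
\begin{equation}\label{meanvar}
\E Z_T=\frac{vT}{\log T}+\frac{(c_0+o(1))T}{\log^2T},\qquad \sigma_T^2\sim\frac{v^2T^2}{\log^3T}.
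\end{equation}
\item[(ii)] Let $\kappa=2$. Then $\sigma_T^2\sim2KT\log T$ and
\begin{equation}\label{static2}
\lim_{T\to\infty}\sup_{0<|\theta|\le1}\frac{\big|\varphi_T(\theta)-\exp\big(-K\theta^2T\log(T\wedge|\theta|^{-1})\big)\big|}{\theta^2T\log T}=0 .
\end{equation}
\end{enumerate}
\end{theorem}

For $\kappa>1$, variance asymptotics were obtained in \cite{ACP,CPX24} from the precise large deviations of \cite{BD18}. As \cite{CPX24} points out, those estimates lack the centering needed at $\kappa=1$. We instead compare $Z_T$ with a renewal counting process and cut each renewal interval off at time $T$. This yields a square-integrable martingale whose compensator is almost deterministic. Martingale decompositions of renewal processes with finite mean are studied in \cite{DM19}. The passage from Theorem \ref{thm:static} to sums is the classical method of accompanying infinitely divisible laws \cite{GK54}.

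\begin{remark}
For $\kappa\in(1,2]$ our proofs use $\langle\rho^{\kappa+\e}\rangle<\infty$ only to quote \cite{KKS75}. In that range it can therefore be weakened to $\langle\rho^\kappa\log^+\rho\rangle<\infty$. At $\kappa=1$ the stronger moment is used in Appendix \ref{app}.
\end{remark}

\subsection{Future work}

We consider only the annealed law of the position at a single time. Convergence of paths and quenched limits are not addressed. Neither are lattice environments, for which the tail asymptotics \eqref{KKS} below should acquire a periodic factor.

\subsection{Notation}\label{sec:notation}

Positive constants $C,c$ may change from line to line. We write $f\asymp g$ if $cg\le f\le Cg$, and $\|\cdot\|_2$ is the norm of $L^2(\P)$.

We use the branching process with immigration of \cite{KKS75}. Let $V_0=0$. At each time $t\ge0$ one immigrant joins the $V_t$ individuals present. Given the environment, these $V_t+1$ individuals have independent numbers of children, geometric on $\{0,1,\dots\}$ with mean $\rho_t$, and $V_{t+1}$ is the total number of children. Put
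\[
L=\min\{t\ge1:V_t=0\},\qquad W=\sum_{t=1}^LV_t,\qquad R=L+2W,\qquad d=\E L.
\]
The successive excursions of $V$ from $0$ give i.i.d.\ copies $(L_j,R_j)_{j\ge1}$ of $(L,R)$. We need two facts from \cite{KKS75}.

\begin{description}
\item[Hitting times.] For $x\ge0$, the hitting time $H_x$ of $x$ by $Z$ has the same law as
\[
\widetilde H_x=x+2\cdot\#\{\text{descendants of the immigrants of times }0,\dots,x-1\}.
\]
This is the representation obtained by counting left steps before $H_x$.
\item[Tails.] For $\kappa\le2$ there is $C_W\in(0,\infty)$ such that \cite[Lemmas 2 and 6]{KKS75}
\begin{equation}\label{KKS}
\P(L>t)\le Ce^{-ct},\qquad \P(W>x)\sim C_Wx^{-\kappa}.
\end{equation}
\end{description}
It follows that $Q(x):=\P(R>x)\sim C_Rx^{-\kappa}$ with $C_R=2^\kappa C_W$. The truncated mean
\[
h(t)=\E[R\wedge t]=\int_0^tQ(x)\,\ud x
\]
is slowly varying for $\kappa\in[1,2]$. Finally, let $S_j=R_1+\dots+R_j$ and
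\[
N(t)=\#\{j\ge0:S_j<t\}=\min\{j\ge0:S_j\ge t\}.
\]
This is a stopping time, and $N(t)\le\lceil t\rceil$ because $R\ge1$.

\section{RWRE results for the case $\kappa\in[1,2]$}

This section proves Theorem \ref{thm:static}. Throughout, $T$ is a large integer, and
\[
\bar N=\frac T{h(T)},\qquad
a_T=\begin{cases}T/\log T&\text{if }\kappa=1,\\ T^{1/\kappa}&\text{if }\kappa\in(1,2),\\ \sqrt{T\log T}&\text{if }\kappa=2.\end{cases}
\]
In all cases $h(T)\sqrt T=o(a_T)$, and $\bar N\asymp a_T^\kappa$ when $\kappa<2$. At $\kappa=1$ we need one more term in the expansion of $h$ than \eqref{KKS} provides. The proof is in Appendix \ref{app}.

\begin{proposition}\label{prop:h}
If $\mu$ is $1$-regular, then $h(t)-\frac dv\log t$ has a finite limit as $t\to\infty$. In particular $C_R=d/v$.
\end{proposition}

\subsection{Reduction to a renewal process}

\begin{lemma}\label{lem:couple}
For each $T$, one can couple $Z_T$ with $(L_j,R_j)_{j\ge1}$ so that $\|Z_T-dN(T)\|_2\le C\sqrt T$.
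\end{lemma}

\begin{proof}
Let $Z_T^*=\max_{t\le T}Z_t$. By the gambler's ruin formula, the probability given $\omega$ of ever hitting $-y$ is at most $\sum_{j\ge0}\prod_{i=1-y}^j\rho_i$. A probability is at most its square root, the square root is subadditive, and $\langle\rho^{1/2}\rangle<1$. Hence $\P(\inf_tZ_t\le-y)\le C\langle\rho^{1/2}\rangle^y$. By shift invariance, the variables $x-\inf_{t\ge H_x}Z_t$, $0\le x\le T$, have a common finite second moment. Their maximum bounds $Z_T^*-Z_T$, so $\|Z_T^*-Z_T\|_2\le C\sqrt T$.

The sequence $\widetilde H_x$ is strictly increasing, and $\{Z^*_T\ge x\}=\{H_x\le T\}$. Thus $Z^*_T$ has the law of $\max\{x:\widetilde H_x\le T\}$, and we couple the two processes so that these variables are equal. Let $\Lambda_j=L_1+\dots+L_j$ and $N=N(T)$. Since $\widetilde H_{\Lambda_j}=S_j$, we have $\Lambda_{N-1}\le Z_T^*\le\Lambda_N$. Finally, $\E L_N^2\le T\,\E L^2$ because $N\le T$, and Wald's identity gives $\E(\Lambda_N-dN)^2=\Var(L)\,\E N\le CT$.
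\end{proof}

\subsection{A martingale decomposition}

For $t>0$ define
\begin{align*}
M_t&=\sum_{0\le j<N(t)}\big(R_{j+1}\wedge(t-S_j)-h(t-S_j)\big),\\
D_t&=\sum_{0\le j<N(t)}\big(h(t)-h(t-S_j)\big)=\int_0^tQ(x)\big(N(t)-N(t-x)\big)\,\ud x .
\end{align*}
The summands of $M_t$ are martingale differences. The truncated increments $R_{j+1}\wedge(t-S_j)$ add up to exactly $t$, so
\begin{equation}\label{identity}
h(t)N(t)=t-M_t+D_t .
\end{equation}

\begin{lemma}\label{lem:renewal}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\|N(t)\|_2\le Ct/h(t)$ for all $t>0$, and $\limsup_{T\to\infty}\E e^{uN(T)/\bar N}<\infty$ for every $u>0$.
\item[(b)] $\sup_{0\le t\le T}\|N(t)-t/h(T)\|_2=O(\bar N/\sqrt{\log T})$.
\item[(c)] $\|D_T-\E D_T\|_2=o(a_T)$. If $\kappa=1$, then also $\E D_T\sim T/\log T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $1-e^{-x}\ge(x\wedge1)/2$, for every $B>0$ we have
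\[
\P(N(t)>j)=\P(S_j<t)\le e^B\big(\E e^{-BR/t}\big)^j\le\exp\Big(B-\frac{jB\,h(t/B)}{2t}\Big).
\]
The first claim follows by taking $B=1$, as $t/h(t)\ge1$. For the second, take $B>4u$ and use $h(T/B)\ge h(T)/2$ for large $T$.

(b) Restarting at the first renewal in $[t-x,\infty)$ shows that $N(t)-N(t-x)$ is stochastically dominated by $N(x)$. By (a),
\begin{equation}\label{incr}
\|N(t)-N(t-x)\|_2\le Cx/h(x).
\end{equation}
Hence $\|D_t\|_2$ is $O(t/\log t)$ for $\kappa=1$, $O(t^{2-\kappa})$ for $\kappa\in(1,2)$, and $O(\log t)$ for $\kappa=2$. Also $\E M_t^2\le\E N(t)\,\E[(R\wedge t)^2]=O(t^2/\log t)$. By \eqref{identity},
\[
\|N(t)-t/h(t)\|_2\le \frac{Ct}{h(t)\sqrt{\log t}}\qquad(t\ge2).
\]
This proves (b) on the range $T/\log T\le t\le T$, where $h(t)/h(T)=1+O(\log\log T/\log T)$. For smaller $t$, both $\|N(t)\|_2$ and $t/h(T)$ are $O(\bar N/\log T)$, by (a) and monotonicity.

(c) For $\kappa>1$ the above bounds on $\|D_T\|_2$ suffice, since $2-\kappa<1/\kappa$. Let $\kappa=1$. By \eqref{incr}, the range $x\le T/\log T$ contributes $O(T/\log^2T)$ to $D_T$ in $L^2$. On the remaining range, replace $N(T)-N(T-x)$ by $x/h(T)$. By (b), the $L^2$ error is $O(\bar N\log\log T/\sqrt{\log T})=o(a_T)$. What remains is the deterministic quantity
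\[
\frac1{h(T)}\int_{T/\log T}^TxQ(x)\,\ud x\sim\frac{C_RT}{h(T)}\sim\frac T{\log T}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:static}}

Lemma \ref{lem:couple}, \eqref{identity} and Lemma \ref{lem:renewal}(c) give
\begin{equation}\label{ZM}
\frac{h(T)}d\,(Z_T-\E Z_T)=-M_T+\Delta_T,\qquad \E\Delta_T=0,\quad\|\Delta_T\|_2=o(a_T).
\end{equation}

\noindent\textbf{Mean and variance.}
We have $\E Z_T=d(T+\E D_T)/h(T)+O(\sqrt T)$. For $\kappa=1$, Proposition \ref{prop:h} and Lemma \ref{lem:renewal}(c) now give the first formula in \eqref{meanvar}. For $\kappa>1$, comparison with the law of large numbers gives $d/\E R=v$.

By orthogonality of martingale differences and Lemma \ref{lem:renewal}(b),
\[
\E M_T^2=\int_0^T2xQ(x)\,\E N(T-x)\,\ud x+O(Th(T))\sim\frac2{h(T)}\int_0^TxQ(x)(T-x)\,\ud x .
\]
For $\kappa=2$ this is asymptotic to $2(C_R/\E R)T\log T$. For $\kappa<2$ it is asymptotic to $\widetilde w_TT^2$, where
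\[
\widetilde w_T=\frac{C_RT^{1-\kappa}}{A_\kappa h(T)} .
\]
In both cases $\E M_T^2\ge ca_T^2$, so \eqref{ZM} gives $\sigma_T^2\sim(d/h(T))^2\,\E M_T^2$. Choose $K=C_R/(A_\kappa\E R)$ for $\kappa\in(1,2)$ and $K=v^2C_R/\E R$ for $\kappa=2$. For $\kappa<2$ we then have
\begin{equation}\label{params}
\Big|\frac{\widetilde w_T}{w_T}-1\Big|+\Big|\frac{dT}{h(T)m_T}-1\Big|=\begin{cases}O(1/\log T)&\text{if }\kappa=1,\\ o(1)&\text{if }\kappa\in(1,2),\end{cases}
\end{equation}
where the first case uses Proposition \ref{prop:h}. The variance asymptotics follow.

\medskip\noindent\textbf{The relevant frequencies.}
Write $\theta'$ for the argument of $\varphi_T$ in \eqref{static1} and \eqref{static2}, and put
\[
\theta=\frac{d\,\theta'}{h(T)},\qquad q=|a_T\theta|^\kappa\,\big(1\wedge|T\theta|^{2-\kappa}\big).
\]
The denominators in \eqref{static1} and \eqref{static2} are comparable to $q$, and the numerators are at most $2$. It is therefore enough to show that the numerators are $o(q)$ along any sequence of pairs $(T,\theta)$ with $T\to\infty$, $\theta\neq0$ and $q=O(1)$. Fix such a sequence. Since $a_T\le T$, we have $q\ge|a_T\theta|^\kappa\wedge|a_T\theta|^2$. Consequently
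\begin{equation}\label{freq}
|\theta|=O(1/a_T),\qquad \theta^2a_T^2=O(q),\qquad \theta^2Th(T)=o(q).
\end{equation}
In particular $T|\theta|=O(\log T)$ when $\kappa=1$. Put $k_\theta(x)=i\theta(1-e^{-i\theta x})$, so that $|k_\theta(x)|\le(\theta^2x)\wedge(2|\theta|)$. Integrating the bound $Q(x)\le1\wedge Cx^{-\kappa}$ gives, for fixed $B\ge1$,
\begin{align}
\bar N\theta^2\int_0^{T\wedge(B/|\theta|)}xQ(x)\,\ud x&=O(q),\label{I1}\\
\bar N\int_0^T|k_\theta(x)|Q(x)\,\ud x&=\begin{cases}O(q\log\log T)&\text{if }\kappa=1,\\O(q)&\text{if }\kappa>1.\end{cases}\label{I2}
\end{align}
For $\kappa<2$ both bounds also hold with $x^{-\kappa}$ in place of $Q(x)$.

\medskip\noindent\textbf{The characteristic function of $M_T$.}
For $0<t\le T$ let $z(t)=\E e^{-i\theta(R\wedge t)}-1$. Then
\[
|z(t)|\le|\theta|h(T)\to0,\qquad i\theta h(t)+z(t)=\int_0^tk_\theta(x)Q(x)\,\ud x .
\]
Using the principal logarithm, define
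\begin{align*}
\cA&=\sum_{0\le j<N(T)}\Big(i\theta h(T-S_j)+\log\big(1+z(T-S_j)\big)\Big),\\
\bar\cA&=\frac1{h(T)}\int_0^T\big(i\theta h(t)+z(t)\big)\,\ud t=\bar N\int_0^Tk_\theta(x)Q(x)\Big(1-\frac xT\Big)\ud x .
\end{align*}
The variable $\exp(-i\theta M_T-\cA)$ is a product of at most $T$ bounded factors, each with conditional mean $1$ given the past. So it has mean $1$. Expanding the logarithm gives
\[
\cA=\int_0^Tk_\theta(x)Q(x)N(T-x)\,\ud x+O\big(N(T)\theta^2h(T)^2\big).
\]
By Lemma \ref{lem:renewal}(a),(b), together with \eqref{freq} and \eqref{I2},
\[
\|\cA-\bar\cA\|_2=O\Big(\frac{q\log\log T}{\sqrt{\log T}}\Big)+O\big(\theta^2Th(T)\big)=o(q).
\]
Next, \eqref{I1} gives $0\le-\operatorname{Re}z(t)\le2\,\E[(\theta(R\wedge T))^2\wedge1]=O(q/\bar N)$, and \eqref{freq} gives $|z(t)|^2=o(q/\bar N)$. Hence
\[
0\le-\operatorname{Re}\bar\cA=O(q),\qquad -\operatorname{Re}\cA\le CN(T)/\bar N .
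\]
We now use the inequality $|1-e^\zeta|\le|\zeta|e^{(\operatorname{Re}\zeta)_+}$, Cauchy--Schwarz and Lemma \ref{lem:renewal}(a) to obtain
\begin{equation}\label{cfM}
\big|\E e^{-i\theta M_T}-e^{\bar\cA}\big|=\big|\E\big[e^{-i\theta M_T}(1-e^{\bar\cA-\cA})\big]\big|
\le\|\cA-\bar\cA\|_2\,\big\|e^{CN(T)/\bar N}\big\|_2=o(q).
\end{equation}

\noindent\textbf{Removing $\Delta_T$.}
Let $\xi=e^{-i\theta M_T}$. By \eqref{cfM}, $\|\xi-\E\xi\|_2^2=1-|\E\xi|^2=O(q)$. Since $\E\Delta_T=0$, it follows from \eqref{ZM} that
\[
\varphi_T(\theta')-\E\xi=\E\big[\xi(e^{i\theta\Delta_T}-1-i\theta\Delta_T)\big]+i\theta\,\E\big[(\xi-\E\xi)\Delta_T\big].
\]
Both terms are $o(q)$, because $\theta^2\|\Delta_T\|_2^2=o(q)$ by \eqref{freq}. Thus $\varphi_T(\theta')=e^{\bar\cA}+o(q)$. The exponential is $1$-Lipschitz on the left half-plane, so it remains to show that $\bar\cA$ is within $o(q)$ of the exponents in the theorem.

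\medskip\noindent\textbf{The exponent for $\kappa=2$.}
Let $u=T\wedge|\theta|^{-1}$, which tends to infinity. The range $x>u$ contributes $O(\theta^2T)$ to $\bar\cA$. On $x\le u$, replacing $k_\theta(x)(1-x/T)$ by $-\theta^2x$ also costs $O(\theta^2T)$. These errors are $o(q)$, so
\[
\bar\cA=-\frac{C_R}{\E R}\,\theta^2T\log u+o(q)=-K\theta'^2\,T\log(T\wedge|\theta'|^{-1})+o(q).
\]
This proves \eqref{static2}.

\medskip\noindent\textbf{The exponent for $\kappa<2$.}
A change of variables in \eqref{psi} gives
\begin{equation}\label{diff}
\bar\cA-\widetilde w_T\psi(T\theta)=\bar N\int_0^Tk_\theta(x)\big(Q(x)-C_Rx^{-\kappa}\big)\Big(1-\frac xT\Big)\ud x .
\end{equation}
We claim that this is $o(q)$. Any fixed interval $[0,x_0]$ contributes $O(\bar N\theta^2)=o(q)$. Given $\e>0$, we can choose $x_0$ so that $|Q(x)-C_Rx^{-\kappa}|\le\e x^{-\kappa}$ for $x>x_0$. For $\kappa>1$ the claim now follows from \eqref{I2}.

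For $\kappa=1$, fix $B\ge1$ and put $u=B/|\theta|$. The same argument, with \eqref{I1}, shows that the range $x\le u\wedge T$ contributes $o(q)$. Suppose that $u<T$. Then $q\asymp\bar N|\theta|$, and we treat the two terms of $1-e^{-i\theta x}$ separately. First, Proposition \ref{prop:h} and $u\to\infty$ give
\[
\int_u^T\Big(Q(x)-\frac{C_R}x\Big)\Big(1-\frac xT\Big)\ud x=\frac1T\int_u^T\Big(h(t)-h(u)-C_R\log\frac tu\Big)\ud t\longrightarrow0 .
\]
Second, integration by parts gives $|\int_u^Te^{-i\theta x}f(x)\,\ud x|\le2f(u)/|\theta|$ for any non-negative non-increasing $f$. For $f(x)=Q(x)(1-x/T)$ and for $f(x)=C_R(1-x/T)/x$, this bound is at most $C/B$. So the range $x>u$ contributes at most $(C/B+o(1))q$. As $B$ is arbitrary, the claim holds.

Finally, integrating \eqref{psi} by parts gives
\begin{equation}\label{psiLK}
\psi(s)=A_\kappa\int_0^1(e^{-isx}-1+isx)\,\frac{\kappa-(\kappa-1)x}{x^{1+\kappa}}\,\ud x .
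\end{equation}
Hence $\operatorname{Re}\psi\le0$, and
\[
|\psi(s)|+|s\psi'(s)|\le C(s^2\wedge|s|^\kappa)(1+\ind_{\kappa=1}\log^+|s|).
\]
For $\kappa=1$ and $|s|\asymp T|\theta|$, the last factor is $O(\log\log T)$. So \eqref{params} yields $\widetilde w_T\psi(T\theta)=w_T\psi(m_T\theta')+o(q)$ for all $\kappa\in[1,2)$. This proves \eqref{static1}.\qed

\section{Transient RWCRE when $\kappa\in[1,2]$: Arbitrary cooling}

We first describe the laws $\cW_G$, and then multiply the estimates of Theorem \ref{thm:static} over the cooling intervals. Until Section \ref{sec:k2} we assume $\kappa\in[1,2)$.

\subsection{The approximating laws}

For $G\in\cM$ and $x>0$ let
\begin{equation}\label{FG}
F_G(x)=A_\kappa\int_{(0,\infty]}\Big(1+\frac1y\Big)^{2-\kappa}\Big(1-\frac xy\Big)_+G(\ud y).
\end{equation}

\begin{lemma}\label{lem:laws}
\begin{enumerate}
\item[(a)] The map $G\mapsto(G(\{0\}),F_G)$ is a bijection from $\cM$ onto $[0,\infty)\times\cC$.
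\item[(b)] Formula \eqref{WG} defines an infinitely divisible law with Gaussian variance $G(\{0\})$. Its L\'evy measure $\nu_G$ is carried by $(-\infty,0)$, and $\nu_G((-\infty,-x))=x^{-\kappa}F_G(x)$. If $G\ne0$, the law has no atoms.
\item[(c)] For each $\theta$, the function $\Psi(\theta,\cdot)$ is continuous on $[0,\infty]$. Hence $G_j\to G$ implies $\cW_{G_j}\Rightarrow\cW_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A non-negative convex non-increasing function on $(0,\infty)$ has a unique representation $f(x)=\int_{(0,\infty]}(1-x/y)_+\Pi(\ud y)$. It is given by $\Pi(\{\infty\})=f(\infty)$ and $\Pi(\ud y)=yf''(\ud y)$ on $(0,\infty)$. Moreover,
\begin{equation}\label{unif}
\int_0^1x^{1-\kappa}\Big(1+\frac1y\Big)^{2-\kappa}\Big(1-\frac xy\Big)_+\ud x\asymp1\qquad\text{uniformly in }y\in(0,\infty].
\end{equation}
So the integrability condition in $\cC$ is equivalent to finiteness of $G$.

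(c) Continuity at $0$ follows from $\psi(s)\sim-s^2/2$ as $s\to0$. At infinity we use
\[
y^{-\kappa}\psi(y\theta)=A_\kappa\int_0^yi\theta(1-e^{-i\theta x})\,x^{-\kappa}\Big(1-\frac xy\Big)\ud x .
\]
For $\kappa>1$, dominated convergence applies. For $\kappa=1$ and $\theta\ne0$, the asymptotics of the sine and cosine integrals give
\[
\int_0^y\frac{1-e^{-i\theta x}}x\,\ud x=\log(y|\theta|)+\gamma_{\rm E}+\frac{i\pi}2\operatorname{sgn}\theta+o(1),
\]
while $y^{-1}\int_0^y(1-e^{-i\theta x})\,\ud x\to1$. This yields the stated value of $\Psi(\theta,\infty)$.

(b) For $G=\delta_y$ with $0<y<\infty$, the Gaussian variance and L\'evy measure are read off from \eqref{psiLK}. For $y=\infty$ they come from the usual formulas for stable exponents. Thus, for $y\in(0,\infty]$,
\[
\Psi(\theta,y)=i\theta\operatorname{Im}\Psi(1,y)+\int(e^{i\theta x}-1-i\theta\sin x)\,\nu_{\delta_y}(\ud x).
\]
By (c) and \eqref{unif}, both $\Psi(1,y)$ and $\int(x^2\wedge1)\,\nu_{\delta_y}(\ud x)$ are bounded in $y$. We may therefore integrate against $G$. If $G\ne0$, then either the Gaussian part is non-zero or $\nu_G$ is infinite. In both cases there are no atoms \cite[Theorem 27.4]{Sato}.
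\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The cooling map may vary with $j$ in the next lemma. This is what gives uniformity.

\begin{lemma}\label{lem:suff}
Let $\tau_j$ be cooling maps, let $n_j\to\infty$ and $b_j>0$, and suppose that $G_j:=G^{b_j}_{\tau_j,n_j}\to G$ in $\cM$. Then $b_j\to\infty$, and the walks with these cooling maps satisfy $(X_{n_j}-c^{b_j}_{\tau_j,n_j})/b_j\Rightarrow\cW_G$.
\end{lemma}

\begin{proof}
For fixed $B$, the variance asymptotics give $p(T,b)\ge c_BT/\log^2(eT)$ for all $T\ge1$ and $b\le B$. Thus $|G^b_{\tau,n}|\ge c_Bn/\log^2(en)$ for $b\le B$. Since $|G_j|$ is bounded, $b_j\to\infty$.

Fix $\theta$. Write $y=m_T/b$ and $p=p(T,b)$, and let
\[
\chi(T,b)=\varphi_T(\theta/b)\exp\big(-\ind_{\kappa=1}\,i\theta w_Ty\log^+y\big).
\]
We claim that
\begin{equation}\label{one}
\lim_{b\to\infty}\sup_{T\ge1}\frac{|\chi(T,b)-e^{p\Psi(\theta,y)}|}{p}=0 .
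\end{equation}
For fixed $T$, both terms in the numerator equal $1-\theta^2\sigma_T^2/(2b^2)+o(b^{-2})$, and $p\sim\sigma_T^2/b^2$. It therefore suffices to show that the ratio tends to $0$ as $T\to\infty$, uniformly in $b$. Put $\widetilde p=w_Ty^2(1+y)^{\kappa-2}$. Theorem \ref{thm:static}(i) says that
\[
\widetilde p/p\to1,\qquad \chi(T,b)=e^{\widetilde p\,\Psi(\theta,y)}+o(\widetilde p),
\]
uniformly in $b$. Since $\Psi(\theta,\cdot)$ is bounded and has non-positive real part, \eqref{one} follows.

By \eqref{dec} and \eqref{center}, the characteristic function of the normalized walk at $\theta$ is $\prod_k\chi(T_{k,n_j},b_j)$. For numbers in the unit disc, $|\prod\alpha_k-\prod\alpha'_k|\le\sum|\alpha_k-\alpha_k'|$. So by \eqref{one} this product differs from $\exp\int\Psi(\theta,y)\,G_j(\ud y)$ by $o(|G_j|)$. Lemma \ref{lem:laws}(c) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
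(i) Take any $\tau_j$ and $n_j\to\infty$. By compactness, we may pass to a subsequence along which $G_{\tau_j,n_j}$ converges to a probability measure $G$. By Lemmas \ref{lem:suff} and \ref{lem:laws}(c), both random variables in the statement then converge in distribution to $\cW_G$. This limit has no atoms, so both distribution functions converge uniformly.

(ii) Sufficiency is Lemma \ref{lem:suff}. Conversely, suppose $(X_{n_j}-c_j)/b_j\Rightarrow\cW$. Then $\liminf_j b_j/b_{\tau,n_j}>0$. Otherwise $(X_{n_j}-c_j)/b_{\tau,n_j}$ would tend to $0$ in probability along a subsequence. This is impossible, because by the proof of (i) a translate of it has an atomless limit along a further subsequence.

It follows from \eqref{profile} that the masses $|G^{b_j}_{\tau,n_j}|$ are bounded, so these measures are relatively compact in $\cM$. If $G$ is a limit point, Lemma \ref{lem:suff} shows that $\cW_G$ has the law of a translate of $\cW$. This determines the Gaussian variance and the L\'evy measure of $\cW_G$, and hence determines $G$ by Lemma \ref{lem:laws}. So the profiles converge.
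\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:k1}]
Fix $\e>0$. Uniformly for $\e n/\log n\le T\le n$, formula \eqref{meanvar} gives
\[
y:=\frac{m_T}{b_n}\sim\frac{T\log n}n,\qquad p(T,b_n)\sim\frac Tn\cdot\frac y{1+y}.
\]
For $T<\e n/\log n$ and large $n$, it gives $p(T,b_n)\le\sigma_T^2/b_n^2\le C\e T/n$. Hence $G^{b_n}_{\tau,n}(\ud y)-\frac y{1+y}g_n(\ud y)$ tends weakly to zero. A probability measure on $[0,\infty]$ is determined by its restriction to $(0,\infty]$, so the profiles converge exactly when $g_n$ does. Now apply Theorem \ref{thm:main}(ii). In the limit, $F_G(x)/x=\int(x^{-1}-y^{-1})_+\,g(\ud y)$, and differentiating gives the L\'evy density.
\end{proof}

\subsection{Proof of Theorem \ref{thm:k2}}\label{sec:k2}

Let $b=\beta_{\tau,n}\sqrt{\Var(X_n)}$ and $r_n(T)=\log n/\log(n\vee T^2)$. Note that $r_n(T)\in[1/2,1]$ for $T\le n$. Theorem \ref{thm:static}(ii) gives $cn\le b^2\le Cn\log n$. So for fixed $\theta\neq0$ we have $\log(b/|\theta|)\sim\frac12\log n$, and therefore
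\[
\sup_{T\ge2}\Big|\frac{\log(T\wedge(b/|\theta|))}{\log T}-r_n(T)\Big|\longrightarrow0,
\]
uniformly in $\tau$. We now argue as for \eqref{one}, using Taylor expansion for bounded $T$ and \eqref{static2} for large $T$. This gives, uniformly in $\tau$,
\[
\sup_{1\le T\le n}\frac{b^2}{\sigma_T^2}\Big|\varphi_T(\theta/b)-\exp\Big(-\frac{\theta^2\sigma_T^2\,r_n(T)}{2b^2}\Big)\Big|\longrightarrow0 .
\]
By the definition of $b$, we have $\sum_k\sigma^2_{T_{k,n}}r_n(T_{k,n})=b^2$ and $\sum_k\sigma^2_{T_{k,n}}\le2b^2$. Taking the product over $k$ shows that the characteristic function of $(X_n-\E X_n)/b$ tends to $e^{-\theta^2/2}$ along any sequence of cooling maps. The Gaussian law has no atoms, so the theorem follows.\qed

\section{The possible limits when $\kappa\in[1,2)$}

Theorem \ref{thm:main} reduces Theorem \ref{thm:class} to a deterministic question about profiles. For a finite list $\mathbf B$ of positive integers, write $G^b(\mathbf B)=\sum_{T\in\mathbf B}p(T,b)\delta_{m_T/b}$. We need three properties of the weights.

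First, if $m_T/b$ stays in a compact subset of $(0,\infty)$ as $b\to\infty$, then
\begin{equation}\label{atom}
p(T,b)=O(w_T)=O(1/\log b).
\end{equation}
Second, $p(T,b)\asymp(\sigma_T^2b^{-2})\wedge(\sigma_T^2m_T^{\kappa-2}b^{-\kappa})$. The positive sequences $\sigma_T^2$ and $\sigma_T^2m_T^{\kappa-2}$ are regularly varying with positive indices $3-\kappa$ and $1$. Hence
\begin{equation}\label{mono}
p(t,b)\le Cp(T,b)\qquad\text{for all }1\le t\le T\text{ and }b>0 .
\end{equation}
Third, $G^{b/s}(\mathbf B)=\Theta_sG^b(\mathbf B)$, where for $s>0$ the operator $\Theta_s$ on $\cM$ is defined by
\[
\int f\,\ud(\Theta_sG)=\int f(sy)\,s^2\Big(\frac{1+y}{1+sy}\Big)^{2-\kappa}G(\ud y).
\]
The map $(s,G)\mapsto\Theta_sG$ is continuous, and direct substitution gives
\begin{equation}\label{Theta}
|\Theta_sG|\le(s^2\vee s^\kappa)|G|,\qquad \Theta_sG(\{0\})=s^2G(\{0\}),\qquad F_{\Theta_sG}(x)=s^\kappa F_G(x/s).
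\end{equation}

\begin{lemma}\label{lem:batch}
Let $\Gamma\in\cM$, $b_j\to\infty$, and $\eta_j>0$ with $\eta_j\log b_j\to\infty$. There are non-empty finite lists $\mathbf B_j$ with $\min\mathbf B_j\to\infty$ and $\eta_j^{-1}G^{b_j}(\mathbf B_j)\to\Gamma$.
\end{lemma}

\begin{proof}
Suppose first that $\Gamma=u\delta_y$ with $u,y\in(0,\infty)$. Choose integers $t_j$ with $m_{t_j}/b_j\to y$. By \eqref{atom}, $p(t_j,b_j)=o(\eta_j)$. So we may take $\mathbf B_j$ to consist of $\lceil u\eta_j/p(t_j,b_j)\rceil$ copies of $t_j$. Concatenating lists handles finite sums of such measures. These sums are dense in the metrizable space $\cM$, and a diagonal argument gives the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(i)]
By Lemma \ref{lem:laws}, $\cI$ is the set of translates of the laws of the $\cW_G$. Necessity thus follows from Theorem \ref{thm:main}(ii).

For the converse we use the idea behind Doeblin's universal laws \cite[Section XVII.9]{Fel71}. Fix a metric on $\cM$ and a sequence $\Gamma^{(j)}$ that has every element of $\cM$ as a limit point. We build the list of increments in stages. At stage $j$, the profile of the list built so far has mass tending to $0$ as $b\to\infty$. By Lemma \ref{lem:batch} with $\eta\equiv1$, we can therefore choose $b_j$ and append increments, all at least $j$, so that the profile of the extended list at scale $b_j$ is within $1/j$ of $\Gamma^{(j)}$. Let $n_j$ be the sum of the extended list. Every $G\in\cM$ is then a limit point of $G^{b_j}_{\tau,n_j}$, and Theorem \ref{thm:main}(ii) applies.
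\end{proof}

The necessity part of the next proof adapts L\'evy's argument for self-decomposability of limits of sums. The construction is modelled on the integral representation of self-decomposable laws \cite{JV83}.

\begin{proof}[Proof of Theorem \ref{thm:class}(ii)]
\textbf{Necessity.}
Suppose $(X_n-c_n)/b_n\Rightarrow\cW$. By Theorem \ref{thm:main}(ii) and Lemma \ref{lem:suff}, we have $b_n\to\infty$ and $G^{b_n}_{\tau,n}\to G$, where $\cW$ has the law of a translate of $\cW_G$. Since $|X_{n+1}-X_n|=1$ and $\cW$ is non-degenerate, the convergence of types theorem gives $b_{n+1}/b_n\to1$.

Fix $s\in(0,1)$ and let $n'=\min\{k:b_k\ge sb_n\}$. Then $n'\le n$, $n'\to\infty$ and $b_{n'}/b_n\to s$. Hence
\[
G^{b_n}_{\tau,n'}=\Theta_{b_{n'}/b_n}G^{b_{n'}}_{\tau,n'}\longrightarrow\Theta_sG .
\]
Every term of $G^{b_n}_{\tau,n'}$ is also a term of $G^{b_n}_{\tau,n}$, except possibly the one for the interval that is incomplete at time $n'$. By \eqref{atom}, this term is negligible on compact subsets of $(0,\infty)$. Thus $\Theta_sG\le G$ on $(0,\infty)$. The inequality also holds at $\infty$, where $\Theta_s$ multiplies the mass by $s^\kappa$.

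By \eqref{FG} and \eqref{Theta}, the function $F_G(x)-s^\kappa F_G(x/s)$ is therefore non-negative, convex and non-increasing. These properties pass to the pointwise limit
\[
f(x)=\lim_{s\uparrow1}\frac{F_G(x)-s^\kappa F_G(x/s)}{1-s}=\kappa F_G(x)-xF_G'(x+).
\]
The L\'evy density of $\cW$ at $-x$ is $-(x^{-\kappa}F_G(x))'=x^{-1-\kappa}f(x)$. The integrability required in $\cC$ holds because $\nu_G$ is a L\'evy measure. So the law of $\cW$ is in $\cL$.

\medskip\noindent\textbf{Sufficiency.}
Let $\cW$ have Gaussian variance $\sigma^2$ and L\'evy density $|x|^{-1-\kappa}f(|x|)$ on $(-\infty,0)$, with $f\in\cC$. By Lemma \ref{lem:laws}(a), there is $\Gamma\in\cM$ with $\Gamma(\{0\})=2\sigma^2$ and $F_\Gamma=f$. Put
\[
G=\int_0^\infty\Theta_{e^{-u}}\Gamma\,\ud u .
\]
By \eqref{Theta}, $G$ is finite, $G(\{0\})=\sigma^2$, and
\[
x^{-\kappa}F_G(x)=\int_0^\infty(xe^u)^{-\kappa}f(xe^u)\,\ud u=\int_x^\infty z^{-1-\kappa}f(z)\,\ud z .
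\]
So $\cW$ has the law of a translate of $\cW_G$. It remains to obtain $G$ as the limit of the full sequence of profiles.

Let $t_j=j^{3/4}$, $\eta_j=t_j-t_{j-1}$ and $\hat b_j=e^{t_j}$. Then $\eta_j\to0$ and $\eta_j\log\hat b_j\to\infty$. Lemma \ref{lem:batch} gives lists $\mathbf B_j$ with $\Gamma_j:=\eta_j^{-1}G^{\hat b_j}(\mathbf B_j)\to\Gamma$. Let the increments of $\tau$ be the concatenation of $\mathbf B_1,\mathbf B_2,\dots$, so that $T_k\to\infty$. If $n_j$ is the time at which $\mathbf B_j$ is completed, then
\[
G^{\hat b_j}_{\tau,n_j}=\sum_{i\le j}\eta_i\,\Theta_{e^{-(t_j-t_i)}}\Gamma_i .
\]
For fixed $U$, the terms with $t_j-t_i>U$ have total mass at most $Ce^{-\kappa U}$, by \eqref{Theta}. The other terms form a Riemann sum converging to $\int_0^U\Theta_{e^{-u}}\Gamma\,\ud u$. Hence $G^{\hat b_j}_{\tau,n_j}\to G$.

For $n_j\le n<n_{j+1}$ put $b_n=\hat b_j$. By \eqref{mono} and \eqref{Theta}, the difference $G^{b_n}_{\tau,n}-G^{\hat b_j}_{\tau,n_j}$ is a non-negative measure of mass at most $Ce^{2\eta_{j+1}}\eta_{j+1}|\Gamma_{j+1}|$, which tends to $0$. Thus $G^{b_n}_{\tau,n}\to G$ as $n\to\infty$.
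\end{proof}

\section{Examples}

In this section $\ell=\max\{k:\tau(k)\le n\}$.

\subsection{The Cauchy regime}

Assume that $\mu$ is $1$-regular, and let $s_n^2=\Var(X_n)$. If $\max_km_{T_{k,n}}=o(s_n)$, then $G^{s_n}_{\tau,n}\to\delta_0$, and $c^{s_n}_{\tau,n}=\E X_n$ for large $n$. Theorem \ref{thm:main} then gives
\begin{equation}\label{clt}
(X_n-\E X_n)/s_n\Longrightarrow\Phi .
\end{equation}

\begin{example}[Polynomial cooling]
Let $T_k\sim Ak^\alpha$ with $A,\alpha>0$. By \eqref{meanvar}, $s_n^2\asymp\ell\,m_{T_\ell}^2/\log\ell$. So \eqref{clt} holds for every $\alpha$, with
\[
s_n\asymp n^{\frac{2\alpha+1}{2\alpha+2}}(\log n)^{-3/2}.
\]
For $\kappa\in(1,2)$, in contrast, the Gaussian phase ends at $\alpha=1/(\kappa-1)$ \cite{ACP}.
\end{example}

\begin{example}[Stretched exponential cooling]\label{ex:stretched}
Let $T_k\sim Ae^{rk^\gamma}$ with $A,r,\gamma>0$, and let $b_n=vn/\log^2n$.

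\smallskip\noindent\textbf{Case $\gamma<1/2$.}
The last $\lfloor\ell^{1-\gamma}\rfloor$ complete intervals have lengths comparable to $\max_{k\le\ell+1}T_k$. By \eqref{meanvar}, $s_n^2\ge c\,\ell^{1-2\gamma}\max_km^2_{T_{k,n}}$. So \eqref{clt} holds.

\smallskip\noindent\textbf{Case $\gamma=1/2$.}
Here $\sum_{k:T_k\le t}T_k\sim2r^{-2}t\log t$. Thus the measures $g_n$ of Corollary \ref{cor:k1} have uniformly bounded supports and converge to the uniform law $g$ on $(0,r^2/2)$. Also $(c^{b_n}_{\tau,n}-\E X_n)/b_n\to\int\log^+y\,g(\ud y)$. It follows that $(X_n-\E X_n)/b_n$ converges to the tempered Cauchy law with characteristic function
\[
\exp\int_{-r^2/2}^0(e^{i\theta x}-1-i\theta x)\Big(1-\frac{2|x|}{r^2}\Big)\frac{\ud x}{x^2}.
\]

\noindent\textbf{Case $\gamma>1/2$.}
Now $\sum_{k:T_k\le t}T_k=O(t+t(\log t)^{1/\gamma-1})=o(t\log t)$, so $g_n\to\delta_\infty$. Thus $(X_n-c_{\tau,n}^{b_n})/b_n$ converges to the $1$-stable variable $\cW_{\delta_\infty}$. In this case $(c^{b_n}_{\tau,n}-\E X_n)/b_n\to\infty$, so the correction in \eqref{center} cannot be omitted.
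\end{example}

\subsection{The ballistic stable regime}

\begin{example}[Stable limits of index larger than $\kappa$]\label{ex:alpha}
Let $\mu$ be $\kappa$-regular and $1<\kappa<\alpha<2$. Put $\gamma=\alpha-\kappa+1\in(1,3-\kappa)$ and
\[
T_k=\big\lceil\{k\sqrt2\}^{-1/\gamma}\big\rceil,
\]
where $\{\cdot\}$ is the fractional part. We show that $(X_n-\E X_n)/n^{1/\alpha}$ converges to a non-degenerate $\alpha$-stable law.

We have $\{k\sqrt2\}\ge c/k$, and the first $\ell$ of these points have discrepancy $O(\ell^{-1}\log\ell)$ \cite[Chapter 2, Section 3]{KN74}. Hence $\max_{k\le\ell+1}T_k=O(\ell^{1/\gamma})$, and uniformly in $t\ge1$,
\[
\#\{k:T_{k,n}>t\}=\ell\lfloor t\rfloor^{-\gamma}+O(\log\ell).
\]
Summing over integers $t$ shows that $n/\ell$ has a finite positive limit.

Let $b=n^{1/\alpha}$ and $J(y)=y^{3-\kappa}(1+y)^{\kappa-2}$. As $T\to\infty$, we have $p(T,b)\sim K(b/v)^{1-\kappa}J(vT/b)$ uniformly in $b$. With either weight, intervals of bounded length contribute $O(n/b^2)=o(1)$. Let $f$ be smooth and constant near $0$ and near $\infty$, so that $(Jf)'(y)=O(y^{2-\kappa}\wedge1)$. Then
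\begin{align*}
b^{1-\kappa}\sum_k(Jf)(vT_{k,n}/b)&=b^{1-\kappa}\int_0^\infty(Jf)'(y)\,\#\{k:T_{k,n}>by/v\}\,\ud y\\
&=\frac{\ell v^\gamma}{n}\int_0^\infty(Jf)'(y)\,y^{-\gamma}\,\ud y+o(1)+O\big(n^{1/\gamma-\kappa/\alpha}\log n\big).
\end{align*}
The last error vanishes, because $\kappa\gamma-\alpha=(\kappa-1)(\alpha-\kappa)>0$. So $G^b_{\tau,n}$ converges to a positive multiple $G$ of $J(y)y^{-\gamma-1}\ud y$. By \eqref{FG}, $x^{-\kappa}F_G(x)$ is a positive multiple of $x^{-\alpha}$. There is no Gaussian part, so $\cW_G$ is $\alpha$-stable.
\end{example}

\appendix
\section{The truncated mean when $\kappa=1$}\label{app}

Assume that $\mu$ is $1$-regular, so that $\langle\rho\rangle=1$ and $\langle\rho\log\rho\rangle=2v\in(0,\infty)$. Let
\[
Y_t=1+\rho_t+\rho_t\rho_{t+1}+\dots=1+\rho_tY_{t+1},\qquad \lambda(s)=\E\big[Y_0e^{-sY_0}\big].
\]
The first lemma uses the renewal approach to perpetuities of Kesten and Goldie \cite{Kes73,Gol91}.

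\begin{lemma}\label{lem:perp}
The function $r(s)=\lambda(s)+\frac1{2v}\log s$ has a finite limit as $s\downarrow0$, and $|r(s)|\le C(1+\log^+s)$ for all $s>0$.
\end{lemma}

\begin{proof}
Since $\langle\rho^{1/2}\rangle<1$, we have $\E Y_0^{1/2}<\infty$. Hence $\lambda(s)\le Cs^{-1/2}$ for all $s>0$. The recursion for $Y_0$ gives
\[
\lambda(s)-\langle\rho\lambda(\rho s)\rangle=\E e^{-sY_0}-(1-e^{-s})\langle\rho\lambda(\rho s)\rangle .
\]
This is $1+O(s^{1/2})$ as $s\downarrow0$, and $O(s^{-1/2})$ as $s\to\infty$. The function $\lambda_0(s)=\frac1{2v}\log^+(1/s)$ is also bounded by $Cs^{-1/2}$. For $s<1$ it satisfies
\[
\lambda_0(s)-\langle\rho\lambda_0(\rho s)\rangle=1-\frac1{2v}\langle\rho\log^+(\rho s)\rangle=1+O(s^\e).
\]
Let $\pi(\ud x)=\langle\rho\,;\,\log\rho\in\ud x\rangle$, a non-lattice probability measure with mean $2v$. The estimates above show that $f(u)=(\lambda-\lambda_0)(e^{-u})$ solves $f=f*\pi+g$, where $g$ is continuous and decays exponentially at $\pm\infty$. In particular $g$ is directly Riemann integrable. Moreover $|f*\pi^{*n}(u)|\le Ce^{u/2}\langle\rho^{1/2}\rangle^n\to0$, so $f=\sum_{n\ge0}g*\pi^{*n}$.

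The renewal theorem on the line \cite[Section XI.9]{Fel71} now gives $f(u)\to\frac1{2v}\int g$ as $u\to\infty$. This is the first claim. The second follows because $\lambda$ is continuous and decreasing.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:h}]
Let $\Sigma_t=V_1+\dots+V_t$, and put
\[
\xi_t=V_{t+1}-\rho_tV_t,\qquad U_t=1+\Sigma_t+\rho_tV_t+V_{t+1}.
\]
Given $V_0,\dots,V_t$, the variable $\xi_t$ has mean $1$. Given also $\rho_t$, its second moment is
\[
\rho_t^2+(V_t+1)\rho_t(1+\rho_t)\le2(1+\rho_t)^2(1+V_t).
\]
Choose $p\in(1,2)$ with $\langle\rho^p\rangle<\infty$. Since $\E V_t=t$ and $\rho_t$ is independent of $V_t$, we get $\E|\xi_t|^p\le C(1+t)$ and $\E U_t\le C(1+t)^2$. Fix $0<\delta<1-1/p$. H\"older's inequality and \eqref{KKS} give
\begin{equation}\label{dom}
\E\sum_{0\le t<L}(1+|\xi_t|)U_t^\delta\le C\sum_{t\ge0}(1+t)^{2}\,\P(L>t)^{1-1/p-\delta}<\infty .
\end{equation}
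In particular $\E\sum_{t<L}\xi_t=\E L=d$.

Define $W_t=\Sigma_t+\rho_tV_tY_{t+1}$. Then $W_0=0$, $W_L=W$, and $W_{t+1}=\Sigma_t+V_{t+1}Y_{t+1}$. The variable $Y_{t+1}$ is independent of $(\rho_0,\dots,\rho_t,V_0,\dots,V_{t+1})$. We write $1-e^{-sW}=\sum_{t<L}(e^{-sW_t}-e^{-sW_{t+1}})$ and integrate out $Y_{t+1}$ in the $t$-th term. This gives
\begin{align*}
\frac{1-\E e^{-sW}}s&=\E\sum_{t<L}e^{-s\Sigma_t}\int_{\rho_tV_t}^{V_{t+1}}\lambda(sz)\,\ud z\\
&=\frac{\log(1/s)}{2v}\,\E\sum_{t<L}e^{-s\Sigma_t}\xi_t+\E\sum_{t<L}e^{-s\Sigma_t}\int_{\rho_tV_t}^{V_{t+1}}\Big(r(sz)-\frac{\log z}{2v}\Big)\ud z .
\end{align*}
Since $1-e^{-s\Sigma_t}\le(sU_t)^\delta$, the first expectation in the last line is $d+O(s^\delta)$, by \eqref{dom}. For $s\le1$, Lemma \ref{lem:perp} bounds the last integrand by $C(1+|\log z|)$. The integral of this bound between $\rho_tV_t$ and $V_{t+1}$ is at most $C(1+|\xi_t|)U_t^\delta$ in absolute value. So the second expectation converges as $s\downarrow0$, by Lemma \ref{lem:perp} and dominated convergence. Thus
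\[
\frac{1-\E e^{-sW}}s-\frac d{2v}\log\frac1s
\]
has a finite limit as $s\downarrow0$.

Next, \eqref{KKS} and dominated convergence show that
\[
\frac{1-\E e^{-sW}}s-\E\Big[W\wedge\frac1s\Big]=\int_0^\infty(e^{-u}-\ind_{u<1})\,\frac{\P(W>u/s)}s\,\ud u
\]
converges to the finite number $C_W\int_0^\infty(e^{-u}-\ind_{u<1})u^{-1}\ud u$. Hence $\E[W\wedge t]-\frac d{2v}\log t$ converges as $t\to\infty$. Finally, $R\wedge t-(2W)\wedge t$ lies in $[0,L]$ and tends to $L$. So $h(t)=2\,\E[W\wedge(t/2)]+d+o(1)$, and the proposition follows.
\end{proof}

\end{document}
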